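\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dm}{\mathbin{\dot{-}}}
\newcommand{\half}{\tfrac12}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\For}{\operatorname{For}}
\newcommand{\Sup}{\operatorname{sup}\nolimits}

\title[Completeness by counting]{Completeness for continuous first-order logic by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Yaacov and Pedersen gave fourteen axiom schemata for continuous first-order logic and proved that every consistent set of formulae has a model, which may be taken metrically complete. Their proof rests on the completeness theorems for Łukasiewicz logic and continuous propositional logic.

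We give a short proof of the same theorem from the axioms alone. Over a maximal consistent set, we count how many times $2^{-k}$ must be subtracted from a formula before it becomes provable. A single cancellation law shows that this count respects truncated subtraction up to an error of one, so the normalized counts converge to a truth assignment. A Henkin construction on closed terms finishes the proof.
\end{abstract}
\maketitle

\section{Introduction}

Continuous first-order logic \cite{BU} is a logic for metric structures. Its formulae take values in $[0,1]$, the value $0$ stands for truth, and suprema and infima serve as quantifiers. Ben Yaacov and Pedersen \cite{BP} equipped it with a Hilbert-style calculus and proved that consistent sets of formulae are (completely) satisfiable \cite[Theorem 9.5]{BP}. Compared with the classical completeness theorem, there is one new difficulty. A maximal consistent set must be made to yield a real number for each formula, in a way that respects the connectives.

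Earlier work meets this difficulty in three ways. The first is to draw on a propositional completeness theorem. The proof in \cite{BP} takes as black boxes the theorem of Rose and Rosser \cite{RR} and Chang \cite{Chang59} for Łukasiewicz logic, and its extensions to continuous propositional logic \cite{BY}. Jana and Prateek \cite{JP} have recently read a propositional truth assignment off a maximal theory one binary digit at a time. They too use weak completeness, together with a case analysis of binary subtraction. The second way is algebraic. One shows that the Lindenbaum algebra is an MV-algebra and applies the theorem that simple MV-algebras embed in $[0,1]$ \cite[Theorem 3.5.1]{CDM}, whose usual proofs pass through Chang's theorem or through ordered groups. Algebras with a halving operation are studied in \cite{AO,JK}. The third and most elementary way is Hájek's, for rational Pavelka logic \cite[\S\S3.3, 5.4]{Hajek}; see \cite{DGP} for its application to continuous logic. There a formula is located among the rational truth constants. This requires a stock of derived theorems of Łukasiewicz logic, and the arithmetic of the constants is supplied by axioms. In the calculus of \cite{BP}, that arithmetic would first have to be derived.

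The purpose of this article is to show that one identity can replace all of this. It is the cancellation law
\[
(\alpha\dm\gamma)\dm(\beta\dm\gamma)\approx\alpha\dm\beta\qquad\text{whenever }\gamma\le\beta,
\]
which follows from the axioms in a few lines. We apply it three times. With $\gamma=\alpha\wedge\beta$, it shows that a maximal consistent set orders the formulae linearly. With $\gamma=\half\beta$, it shows that subtracting a half twice is subtracting the whole. With $\gamma=2^{-k}$, it lets us compute $\alpha\dm\beta$ by counting $\alpha$ and $\beta$ down together. The resulting truth assignment respects $\dm$ by construction, and the axioms then force it to respect $\neg$ and $\half$. We need no propositional completeness theorem, no representation theorem, no general arithmetic of truth constants, and no lemma on renaming bound variables. Beyond the axiom of choice, we assume only that metric spaces have completions and that uniformly continuous maps extend to them. The theorem is obtained in full: the signature may have any cardinality, the metric is optional, and the formulae may have free variables.

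Several ingredients are old. Measuring a magnitude by counting copies of ever smaller units is the idea behind Hölder's theorem \cite{Holder}. The laws in Lemmas \ref{lem:basic}--\ref{lem:two} are familiar from BCK-algebras and MV-algebras \cite{IT,CDM}, and Lemma \ref{lem:two}(i) is a form of the axiom of Łukasiewicz that Meredith \cite{Meredith} and Chang \cite{Chang58} showed to be redundant. Lemmas \ref{lem:ded} and \ref{lem:dich} have counterparts in \cite{Hajek,BY,BP}. The treatment of quantifiers is Henkin's \cite{Henkin}, arranged as a reduction to propositional logic as in \cite{Barwise}, with approximate witnesses as in \cite{BP} and the standard lemma on constants \cite{Enderton}. Our contribution is the counting argument of Theorem \ref{thm:count}, run directly on formulae, and the short path from the axioms that it makes possible. Every lemma we use is proved here.

Sections \ref{sec:lang} and \ref{sec:ax} recall the logic and its axioms. Section \ref{sec:prop} produces truth assignments, Section \ref{sec:quant} adds witnesses, and Section \ref{sec:comp} builds the model.

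\section{The Language and Its Semantics}
\label{sec:lang}

Our definitions are those of \cite{BP}. For real numbers, $a\dm b$ means $\max(a-b,0)$.

\begin{defn}
A \emph{continuous signature} $\cL$ consists of relation symbols (at least one) and function symbols, each with an arity, together with a function $\delta_{s,i}:(0,1]\to(0,1]$ for each symbol $s$ and each of its argument places $i$. A signature \emph{with a metric} has a distinguished binary relation symbol $d$. Terms and atomic formulae are formed as usual over a countably infinite set $V$ of variables. The set $\For(\cL)$ of formulae is generated from the atomic ones by $\dm$, $\neg$, $\half$ and $\sup_x$.
\end{defn}

\begin{defn}
An $\cL$-\emph{pre-structure} $\fM$ is a non-empty set $M$ with a map $f^\fM:M^n\to M$ for each $n$-ary function symbol and a map $P^\fM:M^n\to[0,1]$ for each $n$-ary relation symbol. If $\cL$ has a metric, we require that $d^\fM$ be a pseudo-metric and that, for all $\epsilon\in(0,1]$ and all elements, with $b,b'$ in the $i$th place,
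\begin{equation}\tag{UC}
\begin{aligned}
d^\fM(b,b')<\delta_{f,i}(\epsilon)&\ \Longrightarrow\ d^\fM\bigl(f^\fM(\bar a,b,\bar c),f^\fM(\bar a,b',\bar c)\bigr)\le\epsilon,\\
d^\fM(b,b')<\delta_{P,i}(\epsilon)&\ \Longrightarrow\ P^\fM(\bar a,b,\bar c)\dm P^\fM(\bar a,b',\bar c)\le\epsilon.
\end{aligned}
\end{equation}
We call $\fM$ an $\cL$-\emph{structure} if, in addition, $d^\fM$ is a complete metric.
\end{defn}

\begin{defn}
A \emph{truth assignment} is a map $v:\For(\cL)\to[0,1]$ such that
\[
v(\varphi\dm\psi)=v(\varphi)\dm v(\psi),\qquad v(\neg\varphi)=1-v(\varphi),\qquad v(\half\varphi)=\half v(\varphi).
\]
For $\sigma:V\to M$, the \emph{value} $\fM(\varphi,\sigma)$ is defined in the obvious way for atomic $\varphi$, by the three rules above for the connectives, and by
\[
\fM(\Sup_x\varphi,\sigma)=\sup\{\fM(\varphi,\sigma^a_x):a\in M\},
\]
where $\sigma^a_x$ sends $x$ to $a$ and otherwise agrees with $\sigma$. The pair $(\fM,\sigma)$ is a \emph{model} of $\Gamma$ if every member of $\Gamma$ has value $0$. We call $\Gamma$ \emph{satisfiable} if it has a model, and \emph{completely satisfiable} if it has a model in which $\fM$ is a structure.
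\end{defn}

\begin{nota}
The connective $\dm$ associates to the left, and $\varphi\dm n\psi$ is $\varphi\dm\psi\dm\cdots\dm\psi$ with $n\ge0$ copies of $\psi$. We write $\varphi\wedge\psi$ for $\varphi\dm(\varphi\dm\psi)$; its value is the minimum of the two values.

A formula built by the connectives from formulae of the form $\neg(\varphi\dm\varphi)$ has the same value under all truth assignments. As in \cite{BP}, such formulae serve as names for the set $\D$ of dyadic rationals in $[0,1]$. We fix a sentence $\theta$ of $\cL$, which stays the same when $\cL$ is enlarged, and put
\[
\one=\neg(\theta\dm\theta),\qquad e_0=\one,\qquad e_{k+1}=\half e_k.
\]
Thus $e_k$ is a sentence naming $2^{-k}$.
\end{nota}

\section{Axioms}
\label{sec:ax}

The \emph{axioms} are the instances of the following schemata, preceded by any finite string of quantifiers $\sup_{x_1}\cdots\sup_{x_n}$ with $n\ge0$. The first group concerns the connectives.
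\begin{itemize}
\item[(A1)] $(\varphi\dm\psi)\dm\varphi$
\item[(A2)] $((\chi\dm\varphi)\dm(\chi\dm\psi))\dm(\psi\dm\varphi)$
\item[(A3)] $(\varphi\dm(\varphi\dm\psi))\dm(\psi\dm(\psi\dm\varphi))$
\item[(A4)] $(\varphi\dm\psi)\dm(\neg\psi\dm\neg\varphi)$
\item[(A5)] $\half\varphi\dm(\varphi\dm\half\varphi)$
\item[(A6)] $(\varphi\dm\half\varphi)\dm\half\varphi$
\end{itemize}
The second group concerns the quantifier and, if there is one, the metric. Here $\varphi[t/x]$ is the result of substituting $t$ for the free occurrences of $x$.
\begin{itemize}
\item[(A7)] $(\sup_x\psi\dm\sup_x\varphi)\dm\sup_x(\psi\dm\varphi)$
\item[(A8)] $\varphi[t/x]\dm\sup_x\varphi$, if no variable of $t$ is captured
\item[(A9)] $\sup_x\varphi\dm\varphi$, if $x$ is not free in $\varphi$
\item[(A10)] $dxx$
\item[(A11)] $dxy\dm dyx$
\item[(A12)] $(dxz\dm dxy)\dm dyz$
\item[(A13)] $(q\dm dzw)\wedge(d\,f\bar xz\bar y\,f\bar xw\bar y\dm r)$
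\item[(A14)] $(q\dm dzw)\wedge((P\bar xz\bar y\dm P\bar xw\bar y)\dm r)$
\end{itemize}
In the last two schemata $z$ and $w$ stand in the $i$th place, and $q,r\in\D$ satisfy $r>\epsilon$ and $q<\delta_{f,i}(\epsilon)$ (respectively $q<\delta_{P,i}(\epsilon)$) for some $\epsilon\in(0,1]$.

The only rule is \emph{modus ponens}: from $\varphi$ and $\psi\dm\varphi$, infer $\psi$. We write $\Gamma\vdash\varphi$ if there is a deduction of $\varphi$ from $\Gamma$. A set is \emph{inconsistent} if it proves every formula, and \emph{consistent} otherwise.

\begin{rem}\label{rem:sound}
The calculus is sound. Indeed, (A1)--(A6) express inequalities true in $[0,1]$, (A7)--(A9) express properties of suprema, and (A10)--(A14) follow from the definition of a pre-structure, while \emph{modus ponens} preserves the value $0$. Soundness is used only for the corollaries at the end.
\end{rem}

\section{The Essentials: Connectives}
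\label{sec:prop}

Fix a set $\Gamma$ of formulae. Call $\alpha$ \emph{null} if $\Gamma\vdash\alpha$. Write $\alpha\le\beta$ if $\alpha\dm\beta$ is null, and $\alpha\approx\beta$ if $\alpha\le\beta$ and $\beta\le\alpha$. In these terms, \emph{modus ponens} says that a formula below a null formula is null.

\subsection*{Cancellation}

\begin{lem}\label{lem:basic}
\mbox{}
\begin{itemize}
\item[(i)] The relation $\le$ is a preorder, and $\alpha\dm\beta$ is increasing in $\alpha$ and decreasing in $\beta$. In particular, $\dm$ respects $\approx$.
\item[(ii)] $\alpha\dm\beta\dm\gamma\approx\alpha\dm\gamma\dm\beta$. In particular, $\alpha\dm\beta\le\gamma$ if and only if $\alpha\dm\gamma\le\beta$.
\item[(iii)] If $\beta$ is null, then $\alpha\dm\beta\approx\alpha$.
\item[(iv)] If $\beta\le\alpha$, then $\alpha\dm(\alpha\dm\beta)\approx\beta$.
\item[(v)] $\alpha\le\one$. Hence $\Gamma$ is inconsistent if and only if $\one$ is null.
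\end{itemize}
\end{lem}

\begin{proof}
Axiom (A2) reads $(\gamma\dm\alpha)\dm(\gamma\dm\beta)\le\beta\dm\alpha$. So $\beta\le\alpha$ implies $\gamma\dm\alpha\le\gamma\dm\beta$, and if also $\gamma\le\beta$, then $\gamma\le\alpha$. Thus $\dm$ is decreasing in its second argument and $\le$ is transitive. By (A3) and (A1),
\begin{equation}\label{eq:meet}
\alpha\dm(\alpha\dm\beta)\approx\beta\dm(\beta\dm\alpha)\le\beta.
\end{equation}
Using \eqref{eq:meet} and then (A2), we get
\[
(\alpha\dm\beta)\dm\gamma\le(\alpha\dm\beta)\dm(\alpha\dm(\alpha\dm\gamma))\le(\alpha\dm\gamma)\dm\beta,
\]
and (ii) follows by symmetry. Applied to (A2), part (ii) gives $(\gamma\dm\alpha)\dm(\beta\dm\alpha)\le\gamma\dm\beta$, so $\dm$ is increasing in its first argument. Applied to (A1), it gives $\alpha\dm\alpha\le\beta$ for every $\beta$. Taking $\beta$ null shows that $\le$ is reflexive, which completes (i).

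Part (iii) follows from (A1) and \eqref{eq:meet}, and (iv) follows from \eqref{eq:meet} and (iii). Finally, (iii), (A4) and (A1) give $\alpha\approx\alpha\dm(\theta\dm\theta)\le\one\dm\neg\alpha\le\one$.
\end{proof}

From now on we use part (i) without comment.

\begin{lem}[Cancellation]\label{lem:cancel}
If $\gamma\le\beta$, then $(\alpha\dm\gamma)\dm(\beta\dm\gamma)\approx\alpha\dm\beta$.
\end{lem}

\begin{proof}
Whenever $\eta\le\zeta$, parts (ii) and (iv) of Lemma \ref{lem:basic} give
\begin{equation}\label{eq:reflect}
(\zeta\dm\xi)\dm(\zeta\dm\eta)\approx(\zeta\dm(\zeta\dm\eta))\dm\xi\approx\eta\dm\xi.
\end{equation}
Write $\xi'$ for $\one\dm\xi$. Taking $\zeta=\one$, we find that $\xi'\dm\eta'\approx\eta\dm\xi$ for all $\xi$ and $\eta$. Since $\beta'\le\gamma'$, we may also take $\zeta=\gamma'$ and $\eta=\beta'$ in \eqref{eq:reflect}. Hence
\[
(\alpha\dm\gamma)\dm(\beta\dm\gamma)\approx(\gamma'\dm\alpha')\dm(\gamma'\dm\beta')\approx\beta'\dm\alpha'\approx\alpha\dm\beta.\qedhere
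\]
\end{proof}

\begin{lem}\label{lem:two}
\mbox{}
\begin{itemize}
\item[(i)] $(\alpha\dm\beta)\dm(\beta\dm\alpha)\approx\alpha\dm\beta$.
\item[(ii)] $\alpha\dm\half\beta\dm\half\beta\approx\alpha\dm\beta$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Cancel $\gamma=\alpha\dm(\alpha\dm\beta)$. By \eqref{eq:meet} we have $\gamma\approx\beta\dm(\beta\dm\alpha)\le\beta$. By (A1) and Lemma \ref{lem:basic}(iv), we have $\alpha\dm\gamma\approx\alpha\dm\beta$ and $\beta\dm\gamma\approx\beta\dm\alpha$.

(ii) Cancel $\gamma=\half\beta$. By (A5), (A6) and (A1), we have $\gamma\approx\beta\dm\gamma\le\beta$.
\end{proof}

\subsection*{The Deduction Theorem and a Dichotomy}

\begin{lem}[Deduction Theorem]\label{lem:ded}
If $\Gamma\cup\Sigma\vdash\varphi$, then $\Gamma\vdash\varphi\dm\psi_1\dm\cdots\dm\psi_m$ for some $m\ge0$ and some $\psi_1,\dots,\psi_m\in\Sigma$, not necessarily distinct.
\end{lem}

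\begin{proof}
We use induction on deductions, writing $\varphi\dm\bar\psi$ for the iterated difference. Axioms and members of $\Gamma$ need $m=0$, and for $\varphi\in\Sigma$ we use $\varphi\dm\varphi$. For \emph{modus ponens}, suppose that $\alpha\dm\bar\psi$ and $(\varphi\dm\alpha)\dm\bar\chi$ are null. Then $\varphi\dm\bar\chi\le\alpha$ by Lemma \ref{lem:basic}(ii). So $\varphi\dm\bar\chi\dm\bar\psi$ lies below $\alpha\dm\bar\psi$ and is null.
\end{proof}

\begin{lem}[Dichotomy]\label{lem:dich}
If $\Gamma\cup\{\beta\dm\alpha\}$ is inconsistent, then $\Gamma\vdash\alpha\dm\beta$.
\end{lem}

\begin{proof}
The inconsistent set proves $\alpha\dm\beta$, so $(\alpha\dm\beta)\dm m(\beta\dm\alpha)$ is null for some $m$. By Lemma \ref{lem:two}(i), this formula is equivalent to $\alpha\dm\beta$.
\end{proof}

\subsection*{Truth Values by Counting}

The sentences $e_k$ will be our units of measurement.

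\begin{lem}\label{lem:unit}
For all $k,n<\omega$,
\begin{itemize}
\item[(i)] $\alpha\dm(2n)e_{k+1}\approx\alpha\dm ne_k$;
\item[(ii)] $\one\dm(2^k-1)e_k\approx e_k$;
\item[(iii)] if $\Gamma$ is consistent, then $e_k$ is not null.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is Lemma \ref{lem:two}(ii) applied $n$ times. The other parts hold for $k=0$ and follow by induction from $e_k\dm e_{k+1}\approx e_{k+1}$, which is (A5) and (A6). For (ii),
\[
\one\dm(2^{k+1}-1)e_{k+1}\approx\bigl(\one\dm(2^k-1)e_k\bigr)\dm e_{k+1}\approx e_k\dm e_{k+1}\approx e_{k+1}.
\]
For (iii), if $e_{k+1}$ is null, then so is $e_k\dm e_{k+1}$, and hence so is $e_k$.
\end{proof}

\begin{thm}\label{thm:count}
If $\Gamma$ is consistent, then there is a truth assignment $v$ such that $v(\varphi)=0$ whenever $\Gamma\vdash\varphi$.
\end{thm}

\begin{proof}
A deduction of $\one$ is finite, so by Zorn's Lemma we may assume that $\Gamma$ is maximal among consistent sets. Then $\le$ is total: either $\beta\dm\alpha\in\Gamma$, or $\alpha\le\beta$ by Lemma \ref{lem:dich}. Define
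\[
N_k(\alpha)=\min\{n<\omega:\alpha\dm ne_k\text{ is null}\}.
\]
By (A1), the set on the right is closed upwards. Parts (ii) and (iii) of Lemma \ref{lem:unit} therefore give $N_k(\one)=2^k$. Since $\alpha\le\one$, the number $N_k(\alpha)$ exists and is at most $2^k$. Moreover, $N_k$ is increasing with respect to $\le$, and $N_k(\alpha\dm e_k)=N_k(\alpha)\dm1$. By Lemma \ref{lem:unit}(i) we have $N_{k+1}(\alpha)\le2N_k(\alpha)$, so the limit
\[
v(\alpha)=\lim_{k\to\infty}2^{-k}N_k(\alpha)\in[0,1]
\]
exists. Clearly $v(\one)=1$, and $v$ vanishes on null formulae.

Fix $k$, and write $N=N_k$ and $e=e_k$. We claim that for all $\alpha$ and $\beta$,
\begin{equation}\label{eq:count}
N(\alpha\dm\beta)\quad\text{and}\quad N(\alpha)\dm N(\beta)\quad\text{differ by at most }1.
\end{equation}
The proof is by induction on $N(\beta)$. If $N(\beta)\le1$, then $\beta\le e$, so $\alpha\dm e\le\alpha\dm\beta\le\alpha$. Both numbers then lie between $N(\alpha)\dm1$ and $N(\alpha)$. If $N(\beta)\ge2$, then $\beta\not\le e$, so $e\le\beta$, and cancellation gives
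\[
(\alpha\dm e)\dm(\beta\dm e)\approx\alpha\dm\beta.
\]
Replacing $\alpha$ and $\beta$ by $\alpha\dm e$ and $\beta\dm e$ thus changes neither number in \eqref{eq:count}, and it lowers $N(\beta)$ by one. This proves the claim.

Dividing by $2^k$ and letting $k\to\infty$, we obtain $v(\alpha\dm\beta)=v(\alpha)\dm v(\beta)$. The axioms now settle the other two connectives. By (A5) and (A6) we have $v(\half\alpha)=v(\alpha)\dm v(\half\alpha)$, which forces $v(\half\alpha)=\half v(\alpha)$. By (A4),
\[
v(\alpha)\dm v(\beta)\le v(\neg\beta)\dm v(\neg\alpha).
\]
Taking $\alpha=\one$ gives $1-v(\beta)\le v(\neg\beta)$ for every $\beta$. Taking $\beta=\theta\dm\theta$ gives $v(\alpha)\le1-v(\neg\alpha)$ for every $\alpha$. Hence $v(\neg\alpha)=1-v(\alpha)$.
\end{proof}

\section{The Essentials: Quantifiers}
\label{sec:quant}

Let $\kappa=|\For(\cL)|$. Form $\cL^c$ by adding to $\cL$ a new constant $c_x$ for each variable $x$, and a set $C$ of $\kappa$ further new constants. Unless we say otherwise, formulae and deductions are now those of $\cL^c$.

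Let $T$ be the set of closed terms. For $\sigma:V\to T$, let $\varphi^\sigma$ be the sentence obtained from $\varphi$ by substituting $\sigma(x)$ for each free variable $x$. No variable can be captured in such a substitution. Define $\sigma_0:V\to T$ by $\sigma_0(x)=c_x$.

\subsection*{Generalization and Constants}

\begin{lem}\label{lem:const}
\mbox{}
\begin{itemize}
\item[(i)] If $\Gamma\vdash\varphi$ and $x$ is not free in $\Gamma$, then $\Gamma\vdash\sup_x\varphi$.
\item[(ii)] If $\Gamma\vdash\varphi[c/x]$, where $c$ is a new constant occurring in neither $\Gamma$ nor $\varphi$, then $\Gamma\vdash\varphi$.
\item[(iii)] If $\Gamma\cup\{\varphi\}\subseteq\For(\cL)$ and $\Gamma\vdash\varphi$, then $\varphi$ has a deduction from $\Gamma$ in $\cL$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is an induction on deductions. The axioms are closed under prefixing $\sup_x$, members of $\Gamma$ are handled by (A9), and \emph{modus ponens} is handled by (A7).

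Now suppose that a new constant is replaced, throughout a deduction, by a variable $y$ that does not occur in it. Instances of \emph{modus ponens} are preserved. So are axioms: since $y$ is never quantified, the side conditions of (A8) and (A9) still hold. Doing this for each new constant in the deduction proves (iii).

For (ii), replace $c$ in this way, choosing $y$ also distinct from $x$ and absent from $\varphi$. We get a deduction of $\varphi[y/x]$ from members of $\Gamma$ in which $y$ does not occur, so $\Gamma\vdash\sup_y\varphi[y/x]$ by (i). Substituting $x$ for $y$ in $\varphi[y/x]$ returns $\varphi$ without capture, so $\Gamma\vdash\varphi$ by (A8).
\end{proof}

\subsection*{Witnesses}

\begin{lem}\label{lem:wit}
Let $\Gamma$ be a consistent set of sentences, let $\chi=\sup_x\varphi$ be a sentence, and let $c$ be a new constant occurring in neither. Then for each $k<\omega$, the set $\Gamma\cup\{\chi\dm\varphi[c/x]\dm e_k\}$ is consistent.
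\end{lem}

\begin{proof}
Suppose not. Working over $\Gamma$, Lemma \ref{lem:dich} and (A1) give $e_k\le\chi\dm\varphi[c/x]\le\chi$. Since $\varphi[c/x]\le\chi$ by (A8), Lemma \ref{lem:basic}(iv) gives
\[
\varphi[c/x]\approx\chi\dm(\chi\dm\varphi[c/x])\le\chi\dm e_k.
\]
The right side is a sentence without $c$. By parts (ii) and (i) of Lemma \ref{lem:const}, the sentence $\sup_x(\varphi\dm(\chi\dm e_k))$ is null. So by (A7) and (A9),
\[
\chi\le\Sup_x(\chi\dm e_k)\le\chi\dm e_k.
\]
Thus $\chi\dm(\chi\dm e_k)$ is null. As $e_k\le\chi$, this formula is equivalent to $e_k$, which contradicts Lemma \ref{lem:unit}(iii).
\end{proof}

\begin{prop}\label{prop:henkin}
Let $\Gamma\subseteq\For(\cL)$ be consistent in $\cL$. Then there is a truth assignment $v$ on $\For(\cL^c)$ such that
\begin{itemize}
\item[(i)] $v(\gamma^{\sigma_0})=0$ for every $\gamma\in\Gamma$;
\item[(ii)] $v(\varphi^\sigma)=0$ for every axiom $\varphi$ and every $\sigma:V\to T$;
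\item[(iii)] $v(\sup_x\varphi)=\sup\{v(\varphi[t/x]):t\in T\}$ for every sentence $\sup_x\varphi$.
\end{itemize}
\end{prop}

\begin{proof}
The set $\Gamma_0=\{\gamma^{\sigma_0}:\gamma\in\Gamma\}$ is consistent. Otherwise Lemma \ref{lem:ded} gives $\vdash\psi^{\sigma_0}$, where $\psi=\one\dm\gamma_1\dm\cdots\dm\gamma_m$ for some $\gamma_i\in\Gamma$. Removing the constants $c_x$ one at a time by Lemma \ref{lem:const}(ii), we get $\vdash\psi$. Then $\Gamma\vdash\one$, and by Lemma \ref{lem:const}(iii) this already holds in $\cL$, a contradiction.

List in order type $\kappa$ all pairs consisting of a sentence $\sup_x\varphi$ and a number $k<\omega$. Starting from $\Gamma_0$, add for each pair in turn the sentence
\[
\Sup_x\varphi\dm\varphi[c/x]\dm e_k,
\]
where $c\in C$ occurs neither in $\varphi$ nor in the sentences added earlier. Such a $c$ exists because fewer than $\kappa$ constants are excluded. Consistency is preserved at each step by Lemma \ref{lem:wit}, and at limits because deductions are finite. Apply Theorem \ref{thm:count} to the resulting set to obtain $v$.

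Part (i) is immediate. For (ii), the result of quantifying all free variables of $\varphi$ is an axiom, and repeated use of (A8) gives $\vdash\varphi^\sigma$. For (iii), axiom (A8) gives $v(\varphi[t/x])\le v(\sup_x\varphi)$ for all $t\in T$. Conversely, for each $k$ the added sentences provide a $c$ with $v(\sup_x\varphi)\le v(\varphi[c/x])+2^{-k}$.
\end{proof}

\section{Completeness Theorem}
\label{sec:comp}

\begin{thm}[Completeness; Ben Yaacov and Pedersen]\label{thm:main}
Let $\cL$ be a continuous signature. Every consistent set $\Gamma\subseteq\For(\cL)$ is satisfiable. If $\cL$ has a metric, then every such $\Gamma$ is completely satisfiable.
\end{thm}

\begin{proof}
Take $v$ as in Proposition \ref{prop:henkin}, and interpret $\cL^c$ on $T$ by
\[
f^\fT(\bar t)=f\bar t,\qquad P^\fT(\bar t)=v(P\bar t).
\]
If $\cL$ has no metric, let $\fM=\fT$ and let $\pi:T\to M$ be the identity.

Suppose that $\cL$ has a metric. By Proposition \ref{prop:henkin}(ii), the closed instances of (A10)--(A14) have value $0$ under $v$. The first three schemata then say that $d^\fT$ is a pseudo-metric. To check (UC), let $d^\fT(t,t')<\delta_{f,i}(\epsilon)$, and choose $q\in\D$ strictly between these numbers. In the corresponding instances of (A13), the first term of the minimum is positive, so the second vanishes. That is,
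\[
d^\fT(f\bar at\bar c,f\bar at'\bar c)\le r\qquad\text{for all }r\in\D\text{ with }r>\epsilon.
\]
Hence this distance is at most $\epsilon$ (trivially so if $\epsilon=1$). Relation symbols are treated in the same way, using (A14).

Let $M$ be the completion of the metric quotient of $(T,d^\fT)$, and let $\pi:T\to M$ be the canonical map, whose image is dense. Changing one argument at a time, we see from (UC) that each $f^\fT$ and $P^\fT$ is uniformly continuous. So there are unique uniformly continuous maps $f^\fM$ and $P^\fM$ with
\[
f^\fM(\pi\bar t)=\pi(f\bar t),\qquad P^\fM(\pi\bar t)=v(P\bar t),
\]
and $d^\fM$ is the metric of $M$. Condition (UC) passes to $\fM$ by density, because its hypothesis is an open condition and its conclusion is a closed one. Thus $\fM$ is a structure. The value of a formula in $\fM$ is a uniformly continuous function of the values of its free variables. This follows by induction on formulae, using $|\sup g-\sup h|\le\sup|g-h|$ at the quantifier step.

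In both cases, we claim that
\[
\fM(\varphi,\pi\circ\sigma)=v(\varphi^\sigma)\qquad\text{for all }\varphi\text{ and all }\sigma:V\to T.
\]
We use induction on $\varphi$. The atomic case holds by construction, and the connectives are immediate because $v$ is a truth assignment. For the quantifier,
\[
\fM(\Sup_x\varphi,\pi\circ\sigma)=\sup_{t\in T}\fM(\varphi,\pi\circ\sigma^t_x)=\sup_{t\in T}v(\varphi^{\sigma^t_x})=v\bigl((\Sup_x\varphi)^\sigma\bigr).
\]
The first equality holds by density and continuity, or trivially if there is no metric. The second is the induction hypothesis, and the third is Proposition \ref{prop:henkin}(iii).

By the claim and Proposition \ref{prop:henkin}(i), the reduct of $\fM$ to $\cL$, together with $\pi\circ\sigma_0$, is a model of $\Gamma$.
\end{proof}

The two quantitative forms of completeness in \cite{BP} follow at once. In the presence of a metric, ``model'' below may be read throughout as ``model in a structure.'' We take $\sup\emptyset=0$.

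\begin{cor}[Approximated Strong Completeness]
Every model of $\Gamma$ is a model of $\varphi$ if and only if $\Gamma\vdash\varphi\dm2^{-n}$ for all $n<\omega$.
\end{cor}

\begin{proof}
One direction is soundness (Remark \ref{rem:sound}). For the other, $\Gamma\cup\{2^{-n}\dm\varphi\}$ has no model, so it is inconsistent by Theorem \ref{thm:main}, and Lemma \ref{lem:dich} applies.
\end{proof}

\begin{cor}[Pavelka-Style Completeness]
For all $\Gamma$ and $\varphi$,
\[
\sup\{\fM(\varphi,\sigma):(\fM,\sigma)\text{ is a model of }\Gamma\}=\inf\{p\in\D:\Gamma\vdash\varphi\dm p\}.
\]
\end{cor}

\begin{proof}
By soundness, the left side is at most the right side, which is at most $1$ by Lemma \ref{lem:basic}(v). If $p\in\D$ exceeds the left side, then $\Gamma\cup\{p\dm\varphi\}$ has no model. So $\Gamma\vdash\varphi\dm p$ by Theorem \ref{thm:main} and Lemma \ref{lem:dich}.
\end{proof}

\end{document}
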